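# Linear Multicast Network Coding Needs Almost Linear Alphabet Size

Claude

*Autonomous unpublished manuscript*

## Abstract

The alphabet size of a network code determines the cost of the arithmetic at its relay nodes. For a multicast network with $N$ receivers, every field with more than $N$ elements is sufficient, whereas the known examples require only about $\sqrt N$ elements. Whether $O(\sqrt N)$ is always enough is a long-standing question.

This paper answers it in the negative for linear codes. Using support-constrained encoding matrices, we construct networks in which every scalar or vector linear solution needs an alphabet of size $\Omega(N/\log^3N)$. The worst-case alphabet size is therefore $N^{1-o(1)}$.

Using skew polynomials, we also construct networks that have a vector solution over an alphabet of size $4$, although every scalar solution needs a field of size $\Omega(N/\log^2N)$. This determines the largest possible gap between scalar and vector solutions asymptotically.

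## 1 Motivation and Overview

Ahlswede, Cai, Li and Yeung [ACLY00] showed that coding at the relay nodes lets a source multicast at the min-cut rate. Linear operations suffice [LYC03, KM03], and they can be taken over any field with more than $N$ elements, where $N$ is the number of receivers [JSC+05].

In the other direction, some networks with two messages need an alphabet of size $\Omega(\sqrt N)$ [FRT03, LL04, FS06]. For two messages this is the correct order [FS06]. These works left open whether $O(\sqrt N)$ suffices for any number of messages; see also the monograph [FS07]. To the best of our knowledge, the exponent $1/2$ has not been improved since.

Vector network coding [EF11] uses matrices as coding coefficients and can reduce the alphabet size [SYL+16, EW18, CCE+20]. For generalized combination networks with $r$ middle nodes and the other parameters fixed, it saves $\Theta(\log r)$ bits per symbol [LWP+21]. In these networks the optimal vector alphabet also grows with $r$.

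We take up the themes of skew polynomials and the scalar–vector gap from Chapter 4 of Liu's dissertation [Liu24]. There, restricted access to the messages is expressed as a zero pattern of an encoding matrix. The field size needed for such a pattern is bounded through the degree of a product of determinants *in each single variable*.

Our lower bounds can be viewed in similar terms. Determinants in disjoint sets of variables can be multiplied without raising that degree. With a suitable zero pattern and direct links, one receiver can therefore impose many determinant conditions at once. In the second construction, the commutation rule of skew polynomials provides a vector solution that no small field can imitate.

Several ingredients are borrowed:

- Cycles of coding nodes with two inputs appear in the networks of Sun, Yin, Li and Long [SYLL15].
- We describe these cycles by gain graphs [Zas89]. A related labeling problem governs maximally recoverable codes [KLR19].
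- The pigeonhole step extends the two-message argument of [LL04].
- The cycles are selected by the greedy covering method [Lov75].

**Section 2** fixes the notation and states the results. **Section 3** builds networks from graphs and characterizes their solutions. **Section 4** shows how to pack many cycles into few receivers. **Sections 5 and 6** prove the two lower bounds, and **Section 7** compares them with earlier bounds.

## 2 Basic Notations and Overview of Results

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the logarithm to base $2$.

A *multicast network* $\mathcal N$ is a directed acyclic graph with one source, holding $h$ messages, and $N$ receivers. We always require $h$ link-disjoint paths from the source to each receiver.

**Definition 2.1 (Linear solutions).** Let $A$ be a finite abelian group with $|A|\ge2$. In an *$A$-linear code*, the messages lie in $A$ and every link carries one element of $A$. This element is the image, under a group homomorphism, of the tuple of symbols available at the tail of the link. The code is a *solution* if the symbols entering each receiver determine all messages.

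If $A=\mathbb F_q^t$ and all the homomorphisms are $\mathbb F_q$-linear, we speak of a *$(q,t)$-linear solution*. It is called *scalar* if $t=1$.

As in [CCE+20, Liu24], let $q_s(\mathcal N)$ be the least $q$ for which a scalar solution exists. Let $q_v(\mathcal N)$ be the least $q^t$ for which a $(q,t)$-linear solution exists, and put
$$\mathrm{gap}_2(\mathcal N)=\log q_s(\mathcal N)-\log q_v(\mathcal N).$$
In addition, let $q_a(\mathcal N)$ be the least $|A|$ for which an $A$-linear solution exists. This covers linear codes over all finite rings and modules, and
$$q_a(\mathcal N)\le q_v(\mathcal N)\le q_s(\mathcal N).$$

**Theorem 2.1 ([JSC+05]).** A multicast network with $N$ receivers has a scalar solution over every field $\mathbb F_q$ with $q>N$. In particular, $q_s(\mathcal N)\le 2N$.

### Overview of Results

**Theorem 2.2 (Lower bound for all linear solutions).** There is a constant $c>0$ such that, for every sufficiently large $N$, some multicast network $\mathcal N$ with $N$ receivers satisfies
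$$q_a(\mathcal N)\ge \frac{cN}{\log^3N}.$$

**Theorem 2.3 (Lower bound for scalar solutions).** There is a constant $c>0$ such that, for every sufficiently large $N$, some multicast network $\mathcal N$ with $N$ receivers satisfies
$$q_v(\mathcal N)=4\qquad\text{and}\qquad q_s(\mathcal N)\ge\frac{cN}{\log^2N}.$$

In both theorems the network has size polynomial in $N$, and each intermediate node has at most two incoming links. Together with Theorem 2.1 and the trivial bound $q_v\ge2$, they give the following.

**Corollary 2.1.** Over all multicast networks with $N$ receivers, the maxima of $q_s$, $q_v$ and $q_a$ are all $N^{1-o(1)}$. The maximum of $\mathrm{gap}_2$ lies between $\log N-2\log\log N-O(1)$ and $\log N$.

## 3 Support-Constrained Multicast Networks

Let $G=(V,E)$ be a loopless multigraph. Each edge $e$ has a reference orientation from $e^-$ to $e^+$. Paths and cycles may traverse edges in either direction.

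We use the incidence pattern of $G$ as the support constraint. Vertices correspond to messages, and each edge corresponds to a coded symbol that may depend only on its two ends.

**Definition 3.1 (Tests and packings).** There are two kinds of *tests*.

- A *cycle test* is a cycle of $G$. It *uses* the edges of the cycle and *hides* the vertices of the cycle.
- An *edge test* is a pair $(e,v)$ with $v\in\{e^-,e^+\}$. It uses $e$ and hides $v$.

The *footprint* of a test is the set of all ends of the edges that it uses. A *packing* is a set of tests with pairwise disjoint footprints.

**Construction 3.1.** Given packings $\mathcal P_1,\dots,\mathcal P_N$, form the following network.

1. The source holds $h=|V|$ messages. For every $v\in V$ there is a node $v$, joined to the source by one link.
2. For every $e\in E$ there is a coding node with incoming links from $e^-$ and $e^+$. Its only outgoing link leads to a relay node for $e$.
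3. Receiver $j$ has a link from the relay node of each edge used by a test in $\mathcal P_j$. It also has a direct link from each node $v$ that no test in $\mathcal P_j$ hides.

In every test, the hidden vertices can be matched to distinct incident edges of that test. This gives $h$ link-disjoint paths to each receiver, so Construction 3.1 yields a multicast network.

**Definition 3.2 (Labelings and singular cycles).** An *$A$-labeling* is a map $g:E\to\mathrm{Aut}(A)$. It is a *scalar labeling over $\mathbb F_q$* if $A=\mathbb F_q$ and every $g(e)$ is a multiplication by an element of $\mathbb F_q^*$.

The *gain* of an edge $e$ is $g(e)$ in the forward direction and $g(e)^{-1}$ in the backward direction. The gain $g(\omega)$ of a path $\omega$ is the composition of the gains of its edges, with the first edge applied first.

A cycle $C$ is *singular* for $g$ if the system
$$x_{e^+}=g(e)\,x_{e^-}\qquad\text{for all edges }e\text{ of }C \tag{1}$$
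has a nonzero solution $(x_v)\in A^{V(C)}$.

**Lemma 3.1 (Condition on solvability).** Suppose that every edge test occurs in one of the packings. Then the network of Construction 3.1 has an $A$-linear solution if and only if there is an $A$-labeling for which none of its cycle tests is singular. The same holds for scalar solutions and scalar labelings over $\mathbb F_q$.

*Proof.* We first show the necessity. Fix a solution and let $x_v$ be the symbol sent from the source to the node $v$. The homomorphism from the messages to $x=(x_v)\in A^h$ is injective, because the receivers can decode. It is therefore bijective. Hence no nonzero $x\in A^h$ can produce only zeros at a receiver.

The coding node of $e$ sends $\alpha_e(x_{e^-})+\beta_e(x_{e^+})$ for some endomorphisms $\alpha_e,\beta_e$ of $A$. Suppose that $\beta_e(a)=0$ for some $a\neq0$. Set $x_{e^+}=a$ and all other entries of $x$ to zero.

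Consider a receiver with the test $(e,e^+)$. It has no direct link from $e^+$, and its other tests use no edge incident to $e^+$. It thus receives only zeros, a contradiction. So $\beta_e$ is an automorphism, and by symmetry so is $\alpha_e$.

Put $g(e)=-\beta_e^{-1}\alpha_e$. This labeling is scalar if the solution is scalar. Suppose that a cycle test were singular, and extend a nonzero solution of (1) by zeros. Since the footprints are disjoint, the receiver holding this test would receive only zeros, again a contradiction.

For the sufficiency, let the source send the messages uncoded. Let the coding node of $e$ send $x_{e^+}-g(e)x_{e^-}$, and let all other nodes forward their input. Suppose that a receiver obtains only zeros. Then $x_v=0$ for every $v$ that it does not hide.

For each of its edge tests $(e,v)$, the other end of $e$ is not hidden, so $x_v=0$. For each of its cycle tests, (1) holds, so $x$ vanishes on the cycle. Thus $x=0$, and the receiver can decode. ∎

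**Example 3.1.** Let $G$ consist of two vertices and $Q$ equally oriented parallel edges. Take all edge tests and all cycles of length two.

If $|A|\le Q$ and $a\ne0$, then two of the $Q$ nonzero elements $g(e)a$ coincide. The corresponding cycle is singular, so $q_a>Q$. Here every packing holds at most one test, and $\binom Q2+2Q$ receivers are needed. This is the classical square-root bound. To improve it, we need a graph in which the same pigeonhole argument applies to many disjoint cycles.

## 4 Technical Preliminary Results

### 4.1 Paths in a Graph of Large Girth

The following theorem is the only external result used in the lower bounds.

**Theorem 4.1 ([LUW95]).** For every prime power $d$ and every odd integer $\kappa\ge1$, there is a simple $d$-regular graph with girth at least $\kappa+5$ and at most $2d^{\kappa-\lfloor(\kappa+2)/4\rfloor+1}$ vertices.

Until the end of Section 6, fix an integer $Q\ge3$ and set
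$$k=\lceil\log Q\rceil+3,\qquad d=2^{18}.$$
Then
$$3^k\ge2Q\qquad\text{and}\qquad 4^k/2\ge64Q. \tag{2}$$
Theorem 4.1 with $\kappa=20k-1$ gives a $d$-regular graph $H$ with $n\le2d^{15k}$ vertices and girth at least $20k+4$.

Orient each edge of $H$ arbitrarily and replace it by six parallel copies, one of which is called *plain*. The resulting multigraph $G=(V,E)$ has $n$ vertices, $3dn$ edges and degree $6d$.

For a path of length $17k$ in $H$, the edges in positions $7k+1,\dots,10k$ form its *window*. A *lift* of the path is a path in $G$ obtained by choosing any copy of each edge in the window and the plain copy of every other edge.

**Lemma 4.1.** For every $U\subseteq V$ with $|U|\le n/8$, there is a set $\mathcal R_U$ of at least $64Q$ paths of length $17k$ in $H-U$ with a common first vertex and a common last vertex. Moreover, let $\omega,\omega'$ be lifts of two different paths in $\mathcal R_U$. Then:

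1. Removing the common initial and final segments of $\omega$ and $\omega'$ leaves a cycle $C(\omega,\omega')$ of $G-U$ of length at most $34k$.
2. This cycle is singular for an $A$-labeling $g$ if and only if $g(\omega)a=g(\omega')a$ for some $a\in A\setminus\{0\}$.

*Proof.* The graph $H-U$ has at least $dn/2-dn/8=3dn/8$ edges. Repeatedly delete vertices of degree less than $3d/8$. This removes fewer than $3dn/8$ edges in total, so a nonempty subgraph of minimum degree at least $3d/8\ge d/4+1$ remains.

From a fixed vertex of this subgraph start at least $(d/4)^{17k}$ non-backtracking walks of length $17k$. By the girth bound, all of them are paths. The number of those ending at the most frequent last vertex is at least
$$\frac{(d/4)^{17k}}{2d^{15k}}=\frac{2^{272k}}{2\cdot2^{270k}}=\frac{4^k}{2}\ge64Q.$$
These paths form $\mathcal R_U$.

Take two different paths in $\mathcal R_U$. Let $p$ and $s$ be the lengths of their longest common initial and final segments. The two remaining subpaths form a closed walk of length $2(17k-p-s)\le34k$, which does not backtrack at any point, including the two junctions.

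If this walk repeated a vertex, it would split into two closed non-backtracking walks. Each of them contains a cycle, so the total length would be at least $2(20k+4)>34k$. Hence the walk is a cycle of $H$.

Its length is at least $20k+4$, which gives $p+s<7k$. The common segments therefore avoid the windows, and both lifts use the plain edges on them. This proves the first statement.

For the second statement, write $g(\omega)=STR$ and $g(\omega')=ST'R$, where $R$ and $S$ are the gains of the common initial and final segments. A solution of (1) is determined by its value $b$ at the vertex where the paths separate. A given $b$ extends to a solution if and only if $Tb=T'b$. Since $R$ and $S$ are automorphisms, substituting $b=Ra$ completes the proof. ∎

### 4.2 Packing Cycles into Few Receivers

**Lemma 4.2.** Let $\mathcal G$ be a finite nonempty set of labelings of $G$, possibly over different groups, and let $\delta>0$. Suppose that for every $U\subseteq V$ with $|U|\le n/8$ we are given a nonempty finite list $\mathcal L_U$ of cycles, with repetitions allowed, such that:

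- every cycle in $\mathcal L_U$ avoids $U$ and has length at most $34k$;
- for every $g\in\mathcal G$, at least a fraction $\delta$ of the entries of $\mathcal L_U$ are singular for $g$.

Then there is a family of at most
$$24d+1+\frac{272\,k\ln|\mathcal G|}{\delta n} \tag{3}$$
packings with the following properties:

1. Every edge test occurs.
2. Every cycle test is taken from one of the lists.
3. For every $g\in\mathcal G$, some cycle test is singular.

*Proof.* Each vertex lies in the footprints of $12d$ edge tests. Each edge test therefore meets fewer than $24d$ others, and a greedy coloring distributes all edge tests among $24d$ packings.

Let $m=\lceil n/(272k)\rceil$. We build further packings one after another, each with $m$ cycles. Call $g\in\mathcal G$ *surviving* if none of the cycles chosen so far, in any packing, is singular for $g$.

When a cycle is to be added, let $U$ be the union of the footprints already in the current packing. Then $|U|\le(m-1)\cdot34k<n/8$. By double counting, some cycle in $\mathcal L_U$ is singular for at least a fraction $\delta$ of the surviving labelings. We add this cycle.

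After $M$ complete packings, at most $|\mathcal G|e^{-\delta mM}$ labelings survive. This number is less than one for
$$M=\left\lfloor\frac{\ln|\mathcal G|}{\delta m}\right\rfloor+1,$$
and (3) follows from $m\ge n/(272k)$. ∎

In both applications $\ln|\mathcal G|$ is at most $n$ times a power of $\log Q$, up to a constant factor. The size $n$ of the graph thus cancels in (3).

## 5 A Lower Bound for All Linear Solutions

**Proposition 5.1.** There is a multicast network with $O(Q\log^3Q)$ receivers that has no $A$-linear solution with $|A|\le Q$.

*Proof.* Choose one group from each isomorphism class of abelian groups of order between $2$ and $Q$. Let $\mathcal G$ consist of all labelings of $G$ over these groups.

There are at most $b$ abelian groups of order $b$, so at most $Q^2$ groups occur. Each is generated by at most $\log Q$ elements and hence has at most $Q^{\log Q}$ automorphisms. Therefore
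$$|\mathcal G|\le Q^{2+3dn\log Q},\qquad\text{so}\qquad \ln|\mathcal G|=O(n\log^2Q).$$

Given $U$ with $|U|\le n/8$, let $K=|\mathcal R_U|$. Lift every path in $\mathcal R_U$ using only plain edges. Let $\mathcal L_U$ list the cycles $C(\omega,\omega')$ for all ordered pairs of distinct such lifts.

Fix an $A$-labeling $g\in\mathcal G$ and a nonzero $a\in A$. The $K$ elements $g(\omega)a$ take at most $Q$ values. By the Cauchy–Schwarz inequality, at least $K^2/Q$ ordered pairs satisfy $g(\omega)a=g(\omega')a$. Since $K\ge2Q$, at least
$$K^2/Q-K\ge K^2/(2Q)$$
of these pairs have $\omega\ne\omega'$. Their cycles are singular by Lemma 4.1.

The list has fewer than $K^2$ entries, so Lemma 4.2 applies with $\delta=1/(2Q)$. It gives $O(kQ\log^2Q)=O(Q\log^3Q)$ packings. By Lemma 3.1, the corresponding network has no $A$-linear solution with $|A|\le Q$. ∎

*Proof of Theorem 2.2.* Take $Q=\lfloor cN/\log^3N\rfloor$ for a sufficiently small constant $c>0$. Proposition 5.1 gives a network with at most $N$ receivers and $q_a\ge Q+1$. Adding receivers with empty packings brings their number to exactly $N$. Since $n\le2d^{15k}=Q^{O(1)}$, the network has size polynomial in $N$. ∎

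## 6 The Gap between Scalar and Vector Solutions

### 6.1 A Vector Solution based on Skew Polynomials

Let $\sigma:a\mapsto a^2$ be the Frobenius automorphism of $\mathbb F_4$. In the skew polynomial ring $\mathbb F_4[X;\sigma]$, multiplication obeys $Xa=\sigma(a)X$. The ring acts $\mathbb F_2$-linearly on $\mathbb F_4$, with constants acting by multiplication and $X$ acting as $\sigma$.

Since $X^2$ acts as the identity, the six monomials
$$\Gamma=\{aX^b \mid a\in\mathbb F_4^*,\ b\in\{0,1\}\}$$
act as a group of automorphisms. In this group,
$$X^b\,a\,X^b=\sigma^b(a). \tag{4}$$

Define a labeling $\lambda$ of $G$ by assigning the six elements of $\Gamma$ to the six copies of each edge, with $1$ assigned to the plain copy. As $\Gamma$ is closed under inversion, each of its elements is the gain of exactly one copy in either direction.

Let $P$ be a path of length $17k$ in $H$, and split its window into $k$ consecutive triples of edges. For $\boldsymbol a\in(\mathbb F_4^*)^k$ and $\boldsymbol b\in\{0,1\}^k$, let $\omega(P,\boldsymbol a,\boldsymbol b)$ be the lift whose $l$-th triple has the $\lambda$-gains
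$$X^{b_l},\quad a_l,\quad X^{b_l}.$$
By (4),
$$\lambda\big(\omega(P,\boldsymbol a,\boldsymbol b)\big)=\prod_{l=1}^k\sigma^{b_l}(a_l)\in\mathbb F_4^*. \tag{5}$$

Now let $g$ be any scalar labeling over $\mathbb F_q$. Its gains commute, and no edge of the lift depends on both $\boldsymbol a$ and $\boldsymbol b$. Hence there are functions $\varphi_P,\psi_P$ with values in $\mathbb F_q^*$ such that
$$g\big(\omega(P,\boldsymbol a,\boldsymbol b)\big)=\varphi_P(\boldsymbol a)\,\psi_P(\boldsymbol b). \tag{6}$$

The next lemma exploits the difference between (5) and (6). Its collision count is in the spirit of the leftover hash lemma [ILL89].

**Lemma 6.1.** Let $|U|\le n/8$, and let $\mathcal W$ be the set of all lifts $\omega(P,\boldsymbol a,\boldsymbol b)$ with $P\in\mathcal R_U$. Let $g$ be a scalar labeling over $\mathbb F_q$ with $q\le Q$. Then at least $|\mathcal W|^2/(64Q)$ ordered pairs $(\omega,\omega')\in\mathcal W^2$ are lifts of different paths and satisfy
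$$g(\omega)=g(\omega')\qquad\text{and}\qquad\lambda(\omega)\ne\lambda(\omega'). \tag{7}$$

*Proof.* Let $K=|\mathcal R_U|$, so that $|\mathcal W|=K\cdot3^k\cdot2^k$. Call an unordered pair of elements of $\mathcal W$ a *twin* if it satisfies (7). We first find many disjoint twins.

Fix $P\in\mathcal R_U$. Pair up the vectors in each fibre of $\varphi_P$, leaving at most one vector per fibre unpaired. By (2), this gives at least $(3^k-Q)/2\ge3^k/4$ disjoint pairs $\{\boldsymbol a,\boldsymbol a'\}$.

For such a pair and any $\boldsymbol b$, the lifts $\omega(P,\boldsymbol a,\boldsymbol b)$ and $\omega(P,\boldsymbol a',\boldsymbol b)$ have the same $g$-gain by (6). By (5), the quotient of their $\lambda$-gains is
$$\prod_{l=1}^k\sigma^{b_l}(a_l/a'_l).$$
Choose $l$ with $a_l\ne a'_l$. Then $a_l/a'_l\in\mathbb F_4\setminus\mathbb F_2$ is not fixed by $\sigma$, so flipping $b_l$ changes the quotient. The quotient therefore differs from $1$ for at least $2^{k-1}$ vectors $\boldsymbol b$.

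Over all $P$, we obtain a family of at least
$$K\cdot\frac{3^k}{4}\cdot2^{k-1}=\frac{|\mathcal W|}{8}$$
pairwise disjoint twins.

For $z\in\mathbb F_q^*$, let $m_z$ be the number of twins in this family with $g$-gain $z$. Each of the $2m_z$ lifts in these twins differs in its $\lambda$-gain from at least one member of each of the $m_z$ twins. By the Cauchy–Schwarz inequality, the number of ordered pairs satisfying (7) is thus at least
$$\sum_{z\in\mathbb F_q^*}2m_z^2\ \ge\ \frac2Q\left(\frac{|\mathcal W|}{8}\right)^2=\frac{|\mathcal W|^2}{32Q}.$$
Only $|\mathcal W|^2/K\le|\mathcal W|^2/(64Q)$ ordered pairs consist of lifts of the same path. Discarding them proves the statement. ∎

### 6.2 A Lower Bound on the Field Size

**Proposition 6.1.** There is a multicast network with $O(Q\log^2Q)$ receivers that has a $(2,2)$-linear solution, but no scalar solution over any field with at most $Q$ elements.

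*Proof.* Let $\mathcal G$ consist of all scalar labelings of $G$ over the fields $\mathbb F_q$ with $q\le Q$. Then $|\mathcal G|\le Q^{1+3dn}$, so $\ln|\mathcal G|=O(n\log Q)$.

Given $U$ with $|U|\le n/8$, take $\mathcal W$ as in Lemma 6.1. Let $\mathcal L_U$ list the cycles $C(\omega,\omega')$ for all ordered pairs in $\mathcal W^2$ that are lifts of different paths and have $\lambda(\omega)\ne\lambda(\omega')$. This list does not depend on $g$ and has at most $|\mathcal W|^2$ entries.

By Lemmas 6.1 and 4.1, for every $g\in\mathcal G$ at least $|\mathcal W|^2/(64Q)$ of its entries are singular. In particular, the list is nonempty. Lemma 4.2 with $\delta=1/(64Q)$ now gives $O(kQ\log Q)=O(Q\log^2Q)$ packings. By Lemma 3.1, the corresponding network has no scalar solution with $q\le Q$.

On the other hand, each cycle test has the form $C(\omega,\omega')$, where $\lambda(\omega)$ and $\lambda(\omega')$ are multiplications by two different elements of $\mathbb F_4^*$. These maps agree only at $0$. By Lemma 4.1, no cycle test is singular for $\lambda$.

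Lemma 3.1 then yields a solution over the additive group $\mathbb F_4\cong\mathbb F_2^2$. Its homomorphisms are $\mathbb F_2$-linear, so it is a $(2,2)$-linear solution. ∎

*Proof of Theorem 2.3.* Apply Proposition 6.1 with $Q=\lfloor cN/\log^2N\rfloor$ for a sufficiently small constant $c>0$, and add receivers with empty packings until there are $N$. The network satisfies $q_s\ge Q+1$ and $q_v\le4$. A solution with $q^t\in\{2,3\}$ would be scalar, which is excluded because $Q\ge3$. Hence $q_v=4$. ∎

**Remark 6.1 (Finding the networks).** The greedy choice in Lemma 4.2 is not efficient, but the lists $\mathcal L_U$ can be computed in time polynomial in $Q$. Suppose that each cycle is instead drawn uniformly from its list, and that the number $M$ of packings is doubled. A fixed labeling then survives with probability less than $|\mathcal G|^{-2}$. Both networks can therefore be generated in randomized polynomial time, with failure probability less than $1/|\mathcal G|$.

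## 7 Comparisons of Bounds

The table collects the bounds on the worst case over all multicast networks with $N$ receivers. The upper bounds follow from [JSC+05].

| Quantity | Earlier lower bound | New lower bound | Upper bound |
|---|---|---|---|
| $q_s$ | $\Omega(\sqrt N)$ [FRT03, LL04, FS06] | $\Omega(N/\log^2N)$ | $2N$ |
| $q_v$ and $q_a$ | $\Omega(\sqrt N)$ [LL04] | $\Omega(N/\log^3N)$ | $2N$ |
| $\mathrm{gap}_2$ | $\Omega(\log N)$ [EW18, LWP+21] | $\log N-2\log\log N-O(1)$ | $\log N$ |

Theorem 2.3 also shows that $q_s$ is not bounded by any function of $q_v$. This already happens at $q_v=4$, the smallest alphabet size at which vector and scalar codes differ.

## 8 Summary and Outlooks

We determined the worst-case alphabet size of linear multicast network coding up to polylogarithmic factors in the number of receivers. Support constraints allow one receiver to impose many determinant conditions, which raises the exponent of the lower bound from $1/2$ to $1$. Coefficients from $\mathbb F_4[X;\sigma]$ further show that a vector solution can save all but $O(\log\log N)$ of the roughly $\log N$ bits per symbol that scalar coding may require.

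Three questions remain open:

- It is not known whether the logarithmic factors in Theorems 2.2 and 2.3 can be removed.
- Our networks have polynomially many messages, so they do not determine the worst case for a fixed $h\ge3$.
- The results concern linear codes only. Nonlinear codes are too numerous for the counting in Lemma 4.2, and for them we do not improve on the bound $\Omega(\sqrt N)$ of [LL04].
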